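\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[Asymptotic stability and dissipation with a moving impurity]{Asymptotic stability and dissipation in the Gross-Pitaevskii model with a moving impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Gross-Pitaevskii equation on the line, with unit density at infinity and a repulsive delta potential moving at constant speed. Below a critical velocity there are two stationary states in the frame of the impurity, and Antonelli and Caliaro proved that the denser one is orbitally stable. We prove that it is asymptotically stable in the energy space, for all subcritical velocities and all strengths of the potential. We also prove that the other state is unstable, and that so is the single state which exists at the critical velocity. Finally, we show that the energy of any solution grows at most linearly in time. Between the critical velocity and an explicit supersonic threshold, it grows exactly linearly for every initial datum of finite energy.
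\end{abstract}

\maketitle

\section{Introduction}
An obstacle dragged slowly through a Bose-Einstein condensate feels no friction, while a faster one heats the condensate \cite{raman}. The Gross-Pitaevskii equation reproduces this transition. In the plane, the simulations of Frisch, Pomeau and Rica \cite{frisch} show that drag sets in together with the shedding of vortices. On the line, Hakim \cite{hakim} found that steady flows disappear at a critical velocity, and observed numerically that a faster obstacle keeps emitting gray solitons (see also \cite{pavloff,pham}).

The purpose of this work is to establish both sides of this picture for the time-dependent problem, in the case of a point impurity of strength $\gamma>0$ and speed $v>0$. In the frame of the impurity the model reads
\begin{equation}\tag{GP-$\delta$}\label{GP}
i\partial_tu+\partial_x^2u-iv\partial_xu-\gamma\delta(x)u+(1-|u|^2)u=0,\qquad (t,x)\in\R\times\R.
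\end{equation}
We work in the energy space $\E=\{u\in H^1_{loc}(\R)\ |\ E_0(u)<\infty\}$, where
\[
E_0(u)=\frac12\int_\R|\partial_xu|^2dx+\frac14\int_\R(1-|u|^2)^2dx,\qquad E_\gamma(u)=E_0(u)+\frac\gamma2|u(0)|^2 .
\]
For $A\in(0,\infty]$, this space carries the distance
\[
d_A(u,\tilde u)=\|\partial_xu-\partial_x\tilde u\|_{L^2(\R)}+\|u-\tilde u\|_{L^\infty(-A,A)}+\bigl\||u|^2-|\tilde u|^2\bigr\|_{L^2(\R)}.
\]
Unless we write $d_\infty$, the number $A$ is finite. All the thresholds below are determined by the function
\begin{equation}\label{defV}
V(m)=\frac{(1-m)^2(2m-v^2)}{m^2},\qquad V'(m)=\frac{2(m-1)(m^2+m-v^2)}{m^3},\qquad m>0.
\end{equation}
Its critical points are $1$ and $m_*=\frac12(\sqrt{1+4v^2}-1)$, and $V(m_*)=(1-m_*)^3/m_*$. The equation $|V(m_*)|=\gamma^2$ has exactly two solutions $v>0$, which we denote by
\[
v_{cr}(\gamma)<\sqrt2<v_+(\gamma).
\]
Here $\sqrt2$ is the speed of sound and $v_{cr}$ is Hakim's critical velocity. We have $|V(m_*)|<\gamma^2$ precisely when $v_{cr}<v<v_+$. For instance, $\gamma=2$ gives $v_{cr}\approx0.419$ and $v_+\approx3.85$.

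\subsection{The Cauchy problem}
Antonelli and Caliaro \cite{AC} proved that \eqref{GP} is globally well-posed in $\E$, extending the result of Ianni, Le Coz and Royer \cite{ILR} for $v=0$. They showed that the solution with datum $u_0$ satisfies
\begin{equation}\label{cons}
E_\gamma(u(t))-vP_{u_0}(u(t))=E_\gamma(u_0),\qquad P_{u_0}(u)=\frac12\Im\int_\R(\overline u-\overline u_0)\partial_x(u+u_0)\,dx .
\end{equation}
Thus the energy gained by the fluid is $v$ times the momentum received from the impurity. The a priori bound on the energy obtained in \cite[Section 8]{AC} is exponential in time. Our first result gives the optimal rate.

\begin{theorem}\label{thm:growth}
Let $\gamma>0$ and $v>0$. There exists $C=C(v)$ such that every solution to \eqref{GP} with datum $u_0\in\E$ satisfies
\begin{equation}\label{upper}
E_\gamma(u(t))\le 2E_\gamma(u_0)+C(1+|t|),\qquad\forall t\in\R.
\end{equation}
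If $v_{cr}(\gamma)<v<v_+(\gamma)$, there exists $c_0=c_0(v,\gamma)>0$ such that, for every $u_0\in\E$,
\begin{equation}\label{lower}
\liminf_{|t|\to\infty}\frac{E_0(u(t))}{|t|}\ge c_0.
\end{equation}
\end{theorem}

By \eqref{cons}, the mean drag $P_{u_0}(u(t))/t$ is then bounded above and below for large $t>0$, by positive constants which do not depend on the datum. The lower bound covers all supercritical velocities up to and beyond the speed of sound. To our knowledge, only the absence of stationary states had been proved in this regime.

The proof of \eqref{lower} relies on a convexity property. If the energy grows slowly, the time averages of the fluxes of mass and momentum are almost constant in space. By Jensen's inequality, the averaged density is then almost a subsolution of an ordinary differential equation satisfied by the stationary densities, and in the range of \eqref{lower} no suitable subsolution exists. The argument allows $u$ to vanish. For a related use of time-integrated conservation laws, to exclude breathers of KdV-type equations, see Mu\~noz and Ponce \cite{MP}.

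\subsection{Stationary solutions}
By the work of Hakim \cite{hakim} and Mari\c{s} \cite{maris}, stationary solutions in $\E$ exist if and only if $v\le v_{cr}(\gamma)$. Up to phase shifts, they correspond to the roots $m_2\le m_*\le m_1$ of $V(m)=\gamma^2$ in $(v^2/2,1)$. We call them $U_1$ and $U_2$, with
\[
U_k(0)=\min_\R|U_k|=\sqrt{m_k}.
\]
They are distinct for $v<v_{cr}$ and coincide for $v=v_{cr}$. For a nowhere vanishing field $u=|u|e^{i\theta}\in\E$ we set
\[
\mathcal P(u)=\frac12\int_\R(|u|^2-1)\partial_x\theta\,dx,\qquad \K(u)=E_\gamma(u)-v\mathcal P(u).
\]
The main stability result of \cite{AC} is that $U_1$ is orbitally stable when $v<v_{cr}$, so that nearby solutions exchange little momentum with the impurity. We show that these solutions in fact relax to $U_1$, and that the exchange of momentum comes to an end.

\begin{theorem}\label{thm:as}
Let $\gamma>0$, $0<v<v_{cr}(\gamma)$ and $A>0$. There exist $\delta_0,C>0$ with the following property. If $u_0\in\E$ and $d:=d_A(u_0,U_1)\le\delta_0$, then the solution $u$ to \eqref{GP} never vanishes and, setting $e^{i\vartheta(t)}=u(t,0)/|u(t,0)|$, the following assertions hold.
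\begin{itemize}
\item[i)] For all $t\in\R$ we have $d_A(u(t),e^{i\vartheta(t)}U_1)\le Cd$.
\item[ii)] For all $R\ge1$ we have
\[
\int_\R\int_{-R}^R\Bigl|\partial_x\Bigl(\frac{u}{U_1}\Bigr)\Bigr|^2+\bigl(|u|^2-|U_1|^2\bigr)^2\,dx\,dt\le CRd^2 .
\]
\item[iii)] As $|t|\to\infty$, we have $e^{-i\vartheta(t)}u(t)\to U_1$ in $L^\infty_{loc}(\R)$, and
\[
e^{-i\vartheta(t)}\partial_xu(t)\rightharpoonup\partial_xU_1,\qquad |u(t)|^2-|U_1|^2\rightharpoonup0\qquad\text{in }L^2(\R).
\]
\item[iv)] The limits $\mathcal P_\pm=\lim_{t\to\pm\infty}\mathcal P(u(t))$ exist, and $|\mathcal P_\pm-\mathcal P(U_1)|\le Cd^2$.
\end{itemize}
\end{theorem}

No spectral assumption is made, and no decay or regularity beyond finite energy is required. The instability of $U_2$ was predicted in \cite{hakim,pham} and left open in \cite{AC}; for $v=0$, the linear instability of the kink was proved in \cite{ILR}. We prove nonlinear instability in a strong form, which includes the critical velocity.

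\begin{theorem}\label{thm:inst}
Let $\gamma>0$, $0<v\le v_{cr}(\gamma)$ and $A>0$.
\begin{itemize}
\item[i)] If $u_0\in\E$ is nowhere vanishing, $|u_0(0)|^2<m_2$ and $\K(u_0)<\K(U_2)$, then
\[
\inf_{t\ge0}\inf_{x\in\R}|u(t,x)|^2\le v^2/2<m_2 .
\]
\item[ii)] The state $U_2$ is orbitally unstable: there exist $\varepsilon>0$ and data arbitrarily close to $U_2$ for $d_A$ such that $\sup_{t\ge0}\inf_{\vartheta\in\R}d_A(u(t),e^{i\vartheta}U_2)\ge\varepsilon$.
\item[iii)] If $v<v_{cr}(\gamma)$ and $\sup_{t\ge0}\inf_{\vartheta\in\R}d_A(u(t),e^{i\vartheta}U_2)$ is small enough, then $u(t)$ converges to $U_2$ as $t\to+\infty$, in the sense of Theorem \ref{thm:as} iii).
\end{itemize}
\end{theorem}

Without impurity, the asymptotic stability of dark solitons in the energy space is due to B\'ethuel, Gravejat and Smets \cite{BGS} and to Gravejat and Smets \cite{GS}. Kowalczyk and Martel \cite{KM} simplified the underlying Liouville theorem, and Holmer and Malik \cite{HM} recently obtained an estimate analogous to ii) of Theorem \ref{thm:as} for gray solitons. For small solutions vanishing at infinity, virial estimates with a delta potential appear in \cite{CM}.

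As in \cite{KMM,HM}, our proof begins with a virial estimate at a large scale, which leaves a localized error. Those works remove the error by a second virial estimate for a transformed problem. We remove it by a compactness argument in the time frequency, in the spirit of the linear theory of local energy decay \cite{MST}. This only requires the absence of imaginary eigenvalues, which we prove by an explicit computation.

We conclude the introduction with three questions which are not settled here. We expect \eqref{lower} to hold also for $v\ge v_+(\gamma)$, but our differential inequality gives no contradiction there. We do not know whether $U_1$ attracts the whole potential well $\{\inf|u|^2>m_2,\ \K(u)<\K(U_2)\}$ found in \cite{AC}. Finally, we do not prove that the convergence in Theorem \ref{thm:as} iii) is strong in $H^1_{loc}$; the corresponding result in \cite{HM} uses conservation laws of the integrable equation.

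\section{Preliminaries}
\subsection{Notation}
We denote derivatives by subscripts or primes. The letters $C$ and $c_0$ stand for positive constants which may change from line to line, and $a\asymp b$ means $c_0b\le a\le Cb$. Given $u\in\E$, we set
\[
n=|u|^2,\qquad q=\Im(\overline uu_x),\qquad j=2q-vn,\qquad Du=u_x-\tfrac{iv}2u,
\]
so that
\begin{equation}\label{alg}
n_x+ij=2\overline uDu,\qquad 4|Du|^2=4|u_x|^2-4vq+v^2n .
\end{equation}
The map $u(t,x)\mapsto\overline u(-t,-x)$ preserves \eqref{GP}, the functionals $E_0,E_\gamma,\mathcal P$ and the states $U_k$. Hence it is enough to consider positive times.

\subsection{The flow in the energy space}
We call $u\in\E$ \emph{regular} if $u_x\in H^1(\R\setminus\{0\})$ and $u_x(0^+)-u_x(0^-)=\gamma u(0)$. The following statement collects Theorem 1.1, Lemma 5.4, Propositions 6.4 and 6.5 and Lemma 8.3 of \cite{AC}.

\begin{theorem}[\cite{AC}]\label{thm:AC}
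For every $u_0\in\E$, equation \eqref{GP} has a unique solution $u\in C^0(\R,(\E,d_\infty))$ with $u(0)=u_0$. It depends continuously on $u_0$, uniformly on bounded time intervals. Moreover:
\begin{itemize}
\item[i)] $u(t)-u_0\in H^1(\R)$ for all $t$, and \eqref{cons} holds;
\item[ii)] $\K(u(t))$ is constant on every time interval on which $u$ does not vanish;
\item[iii)] regular data are dense in $(\E,d_\infty)$. The corresponding solutions are regular at all times, satisfy $u_t\in C^0(\R,L^2(\R))$, and solve the equation almost everywhere.
\end{itemize}
\end{theorem}

\subsection{The stationary states}
We recall their description from \cite{hakim,maris}, see also \cite[Section 9]{AC}. For $v<\sqrt2$, set
\[
c=\frac v2,\qquad\kappa=\frac{\sqrt{2-v^2}}2,\qquad f(m)=(1-m)\sqrt{2m-v^2}.
\]
Given $m\in(v^2/2,1)$, define $u_m=\sqrt\nu\,e^{i\theta}\in\E$ by
\begin{equation}\label{profile}
\nu'=\sign(x)f(\nu),\qquad\theta'=\frac v2\Bigl(1-\frac1\nu\Bigr),\qquad\nu(0)=m,\qquad\theta(0)=0 .
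\end{equation}
Then $u_m(-x)=\overline{u_m(x)}$, and for $x>0$ the function $u_m$ equals, up to a constant phase,
\begin{equation}\label{tau}
\sqrt2\,(\tau+ic),\qquad\tau(x)=\kappa\tanh(\kappa(x+\xi)),
\end{equation}
for some $\xi=\xi(m)>0$. In particular $m\mapsto u_m$ is continuous for $d_A$, and
\begin{equation}\label{decay}
|1-\nu|+|\nu'|+|\nu''|+|u_m'|\le Ce^{-2\kappa|x|},\qquad x\ne0 .
\end{equation}
The jump condition at the origin reads $f(m)/m=\gamma$, that is $V(m)=\gamma^2$, and $U_k=u_{m_k}$.

\section{Local conservation laws and the upper bound}
In this section we write the balance laws for mass and momentum, and we deduce \eqref{upper}. Here and in Section \ref{sec:avg}, the constants $C$ depend only on $v$ and on fixed cut-off functions. We define the momentum flux as the distribution
\begin{equation}\label{defPi}
\Pi=4|Du|^2+n^2-1-v^2-n_{xx}+2\gamma n(0)\delta .
\end{equation}

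\begin{lemma}\label{lem:laws}
Every solution satisfies $n_t+j_x=0$ in the sense of distributions. For every real $\phi\in C_0^\infty(\R)$ with $\phi(0)=0$, it also satisfies
\[
\frac d{dt}\int_\R\phi j\,dx=\Pi(\phi').
\]
\end{lemma}
\begin{proof}
Once integrated in time, both identities are stable under convergence for $d_\infty$. So we may assume that $u$ is regular. The function $\psi=e^{-ivx/2}u$ satisfies the same jump condition as $u$, and
\[
\psi_t=i\bigl(\psi_{xx}+(1+v^2/4-n)\psi\bigr)\quad\text{for }x\neq0,\qquad j=2\Im(\overline\psi\psi_x),\qquad|\psi_x|=|Du|.
\]
The first identity follows, since $j$ is continuous at the origin. Next,
\[
\frac d{dt}\int_\R\phi j=2\Im\int_\R\overline\psi_t(2\phi\psi_x+\phi'\psi)
=-2\int_{x\ne0}\Bigl[\phi(|\psi_x|^2)_x+\phi'\Re(\psi\overline\psi_{xx})+(1+v^2/4-n)(\phi n)_x\Bigr].
\]
We integrate by parts on each half-line. As $\phi(0)=0$, only the second term produces a boundary contribution. The result is $\int\phi'(4|\psi_x|^2+n^2)+\int\phi''n_x+2\gamma\phi'(0)n(0)=\Pi(\phi')$.
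\end{proof}

Let $e=\frac12|u_x|^2+\frac14(n-1)^2$. By \eqref{alg} and $\sqrt n\le1+|n-1|$, the function
\[
S=|q|+|n-1|+|j+v|+\bigl|4|Du|^2+n^2-1-v^2\bigr|
\]
is bounded by $C(e+\sqrt e)$. Therefore
\begin{equation}\label{S}
\int_{-2R}^{2R}S\,dx\le C\bigl(E_0(u)+\sqrt{RE_0(u)}\bigr),\qquad\forall R>0 .
\end{equation}
We fix a real $\Phi\in C_0^\infty(-2,2)$ with $\Phi(x)=x$ on $[-1,1]$, and we set $\Phi_R(x)=R\Phi(x/R)$ and $\chi_R=\Phi_R'$.

\begin{lemma}\label{lem:loc}
Let $R\ge1$, $0\le t\le T$ and $M=\sup_{[0,T]}E_0(u)$. Then
\[
\Bigl|E_\gamma(u(t))-E_\gamma(u_0)-\frac v2\int_\R\chi_R(q(t)-q(0))\Bigr|+\Bigl|\int_\R\chi_R(n(t)-n(0))\Bigr|\le\frac{CT}R\bigl(M+\sqrt{RM}\bigr).
\]
\end{lemma}
\begin{proof}
The last integral equals $\int_0^t\int\chi_R'(j+v)$, and we use \eqref{S}. For the other term, observe that
\[
\Im\bigl[(\overline u-\overline u_0)(u+u_0)_x\bigr]=q(t)-q(0)+\partial_x\Im(\overline uu_0),\qquad\Im(\overline uu_0)=\Im((\overline u-\overline u_0)u_0)\in L^2(\R).
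\]
By \eqref{cons}, we obtain $E_\gamma(u(t))-E_\gamma(u_0)=\frac v2\lim_{R'\to\infty}\int\chi_{R'}(q(t)-q(0))$. Since $2q=j+vn$, Lemma \ref{lem:laws} with $\phi=\chi_{R'}-\chi_R$ gives
\[
2\int_\R(\chi_{R'}-\chi_R)(q(t)-q(0))\,dx=\int_0^t\bigl(\Pi+v(j+v)\bigr)(\chi_{R'}'-\chi_R')\,dt' .
\]
We move the two derivatives in $n_{xx}=(n-1)_{xx}$ onto the test function. By \eqref{S}, the contribution of $\chi_R'$ is at most $CT(M+\sqrt{RM})/R$. The same bound shows that the contribution of $\chi_{R'}'$ vanishes as $R'\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
By Young's inequality, $|q|\le\varepsilon e+C_\varepsilon$ for every $\varepsilon>0$. Let $M_\gamma=\sup_{[0,T]}E_\gamma(u)$ and $R=L(1+T)$, with $L\ge1$. For $\varepsilon$ small, Lemma \ref{lem:loc} yields
\[
M_\gamma\le E_\gamma(u_0)+\frac14M_\gamma+CR+\frac CL(M_\gamma+R).
\]
We choose $L$ so that $C/L\le1/4$, and the bound follows.
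\end{proof}

\section{Time averages and the dissipative regime}\label{sec:avg}
In this section we study the time average of the density, for solutions whose energy is small compared to the elapsed time. The main result is Proposition \ref{prop:key}, which will give both \eqref{lower} and the instability of $U_2$. For $T\ge1$ we write
\[
\avg g=\frac1T\int_0^Tg(t)\,dt,\qquad N=\avg n,\qquad\Lambda(T)=\frac{E_0(u_0)+E_0(u(T))+\avg{E_0(u)}}T .
\]
For $0\le\varepsilon<v$, we introduce the following perturbation of $V=V_0$:
\[
V_\varepsilon(m)=2m-4-v^2+\frac{2(1+v^2+\varepsilon)}m-\frac{(v-\varepsilon)^2}{m^2}.
\]

\begin{lemma}\label{lem:sub}
For every $\varepsilon\in(0,v)$ there exists $\Lambda_0=\Lambda_0(\varepsilon,v)>0$ with the following property. If $T\ge1$ and $\Lambda(T)\le\Lambda_0$, then $N>0$ on $(-T,T)$. Moreover, the derivative of $\ell=\ln N$ is locally absolutely continuous on $(-T,0]$ and on $[0,T)$, and
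\begin{equation}\label{sub}
\ell''\ge\frac12NV_\varepsilon'(N)\quad\text{a.e. in }(-T,T),\qquad\ell'(0^+)-\ell'(0^-)=2\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Assume $\Lambda=\Lambda(T)\le1$. We first show that $\avg\Pi$ is a function, and that
\begin{equation}\label{flux}
|\avg j+v|+|\avg\Pi|\le C\sqrt\Lambda\qquad\text{a.e. in }(-T,T).
\end{equation}
We have $\avg j'=-(n(T)-n(0))/T$. By \eqref{S}, both the oscillation and the mean value of $\avg j+v$ on $(-T,T)$ are at most $C\sqrt\Lambda$. This proves the bound on $\avg j$.

Next, set $g(x)=-\frac1T\int_0^x(j(T,y)-j(0,y))\,dy$, so that $|g|\le C\sqrt\Lambda$ on $(-T,T)$. By Lemma \ref{lem:laws}, the distribution $\avg\Pi-g$ vanishes on every test function whose integrals over the two half-lines are zero. Hence
\[
\avg\Pi=g+c_+\mathbf 1_{x>0}+c_-\mathbf 1_{x<0}
\]
for some constants $c_\pm$; in particular, there is no Dirac mass at the origin. We test this identity against $T^{-1}\phi(\pm x/T)$, where $\phi\in C_0^\infty(0,1)$ has integral one. Using \eqref{defPi} and \eqref{S}, we find $|c_\pm|\le C\sqrt\Lambda$. This proves \eqref{flux}.

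We choose $\Lambda_0$ so that the right-hand side of \eqref{flux} is at most $\varepsilon$. The average of \eqref{defPi} reads
\[
N''=4\avg{|Du|^2}+\avg{n^2}-1-v^2-\avg\Pi+2\gamma N(0)\delta .
\]
Thus $N'$ is locally absolutely continuous on each side of the origin, with jump $2\gamma N(0)$. By \eqref{alg} and the Cauchy-Schwarz inequality in time,
\[
(N')^2+\avg j^2\le4N\avg{|Du|^2},\qquad N^2\le\avg{n^2}.
\]
Since $|\avg j|\ge v-\varepsilon$, the first inequality shows that $1/N$ is locally integrable. As $N$ is locally Lipschitz, it cannot vanish. Finally, away from the origin,
\[
\ell''=\frac{N''}N-\frac{(N')^2}{N^2}\ge\frac{(v-\varepsilon)^2}{N^2}+N-\frac{1+v^2+\varepsilon}N=\frac12NV_\varepsilon'(N).\qedhere
\]
\end{proof}

For $b\in(0,\infty]$, we measure the largest drop of $V$ starting below $b$ by
\[
\Delta(b)=\sup\{V(m)-V(m')\ |\ 0<m\le m',\ m\le b\}\ge0 .
\]

\begin{proposition}\label{prop:key}
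Assume $\Delta(b)<\gamma^2$. There exist $\Lambda_0,T_0>0$, depending only on $v,\gamma,b$, such that for every solution and every $T\ge T_0$,
\[
\Lambda(T)\le\Lambda_0\quad\Longrightarrow\quad\frac1T\int_0^T|u(t,0)|^2dt>b .
\]
In particular, if $b=\infty$, then $\Lambda(T)>\Lambda_0$ for all $T\ge T_0$.
\end{proposition}
\begin{proof}
Choose $g>0$ with $\Delta(b)+2g^2\le\gamma^2$. There exist $0<m_-<m_+$, with $m_-\le b$, such that $V_\varepsilon$ is increasing on $(0,m_-]$ and on $[m_+,\infty)$ for all small $\varepsilon$. On $[m_-,m_+]$ we have $V_\varepsilon\to V$ uniformly. Hence we can fix $\varepsilon>0$ such that
\begin{equation}\label{drop}
V_\varepsilon(m)-V_\varepsilon(m')\le\Delta(b)+g^2\qquad\text{for}\quad0<m\le m',\ m\le b .
\end{equation}
Take $\Lambda_0\le1/32$ as in Lemma \ref{lem:sub}, and suppose that $\Lambda(T)\le\Lambda_0$ and $N(0)\le b$.

Up to replacing $N(x)$ by $N(-x)$, which preserves \eqref{sub}, we have $\ell'(0^+)\ge\gamma$. As long as $\ell'>0$, the function $N$ is increasing and, by \eqref{sub}, the function $(\ell')^2-V_\varepsilon(N)$ is nondecreasing. Using \eqref{drop}, we get
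\[
(\ell')^2\ge\gamma^2+V_\varepsilon(N)-V_\varepsilon(N(0))\ge g^2 .
\]
By continuity, $\ell'\ge g$ on all of $(0,T)$. So the subset of $(0,T)$ where $|N-1|\le1/2$ has measure at most $(\ln3)/g$. On the other hand $\int(N-1)^2\le4\avg{E_0(u)}\le T/8$, so its complement in $(0,T)$ has measure at most $T/2$. This is impossible if $T>2(\ln3)/g$.
\end{proof}

It remains to pass from a lower bound on $\Lambda(T)$ to a lower bound on the energy at time $T$. For this we follow the center of mass of the fluid.

\begin{proof}[Proof of \eqref{lower}]
By \eqref{defV}, the function $V$ decreases only between $1$ and $m_*$. Thus $\Delta(\infty)=|V(m_*)|<\gamma^2$, and $\Lambda(T)>\Lambda_0$ for large $T$.

Let $L\ge1$ and $R=LT$. Below, the terms $O(\cdot)$ may depend on $L$ and $u_0$. By \eqref{upper}, we have $\sup_{[0,T]}E_0(u)\le CT$ for large $T$, so the right-hand side in Lemma \ref{lem:loc} is at most $CT/\sqrt L$. By \eqref{S}, the integrals of $\chi_Rq(0)$ and $\chi_R(n(0)-1)$ are $O(\sqrt T)$. Writing $2q=(j+v)+v(n-1)$ and using both bounds of Lemma \ref{lem:loc}, we obtain for $t\in[0,T]$
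\[
E_0(u(t))\le\frac v4\int_\R\chi_R(j+v)\,dx+\frac{CT}{\sqrt L}+O(\sqrt T).
\]
The integral is the time derivative of $\int\Phi_R(n-1)$, and $|\int\Phi_R(n-1)|\le CR^{3/2}\sqrt{E_0(u)}$. We average in time and set $y=E_0(u(T))/T$. This gives
\[
\Lambda_0<\Lambda(T)\le y+CL^{3/2}\sqrt y+\frac C{\sqrt L}+O(T^{-1/2}).
\]
We fix $L$ so that $C/\sqrt L\le\Lambda_0/2$. Then $\liminf_{T\to\infty}y$ is bounded below by a positive constant depending only on $v$ and $\gamma$. The proof of Theorem \ref{thm:growth} is complete.
\end{proof}

\section{\texorpdfstring{The energy near the stationary states and the instability of $U_2$}{The energy near the stationary states and the instability of U2}}
From now on $0<v\le v_{cr}(\gamma)$, and constants may depend on $v$, $\gamma$ and $A$. In this section we prove points i) and ii) of Theorem \ref{thm:inst} and point i) of Theorem \ref{thm:as}.

We start from the variational structure found by Mari\c{s} \cite{maris} and used in \cite{AC}, which we write as an identity. Let $u=\sqrt n\,e^{i\theta}\in\E$ satisfy $n\ge v^2/2$. Completing the square in $\theta_x$ and then in $n_x$, we find
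\begin{equation}\label{squares}
\K(u)=h(n(0))+\int_\R\frac{(n_x-\sign(x)f(n))^2}{8n}+\frac n2\Bigl(\theta_x-\frac v2\Bigl(1-\frac1n\Bigr)\Bigr)^2dx,
\end{equation}
where
\[
h(m)=\frac\gamma2m+\frac12\int_m^1\frac{f(s)}s\,ds .
\]
By \eqref{profile}, $\K(u_m)=h(m)$. On $[v^2/2,1]$ we have $h'=\frac12(\gamma-\sqrt V)$. Hence $h$ is strictly increasing on $[v^2/2,m_2]$, and $h'(m_1)=0$. If $v<v_{cr}$, then $h''(m_1)>0$.

Given $U\in\{U_1,U_2\}$ and a nowhere vanishing $u\in\E$, we write
\begin{equation}\label{coord}
u=Ue^{\alpha+i\beta},\qquad w=\beta_x,\qquad z=(\alpha,w)\in X:=H^1(\R)\times L^2(\R),\qquad\nu=|U|^2 .
\end{equation}

\begin{lemma}\label{lem:coer}
If $\inf_\vartheta d_A(u,e^{i\vartheta}U)$ is small enough, then $u$ does not vanish. If this distance or $\|z\|_X$ is small enough, then
\[
\inf_{\vartheta\in\R}d_A(u,e^{i\vartheta}U)\asymp d_A(u,e^{i\beta(0)}U)\asymp\|z\|_X .
\]
If moreover $v<v_{cr}$ and $U=U_1$, then $\K(u)-\K(U_1)\asymp\|z\|_X^2$.
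\end{lemma}
\begin{proof}
Let $\zeta=e^{-i\vartheta}u/U$ and $d=d_A(u,e^{i\vartheta}U)$. We have $|\zeta(x)-1|\le C(1+|x|^{1/2})d$ and
\[
(e^{-i\vartheta}u-U)_x=U\zeta_x+U'(\zeta-1).
\]
By \eqref{decay}, $\|\zeta_x\|_{L^2}+\||\zeta|^2-1\|_{L^2}\le Cd$. For small $d$, this implies that $|\zeta|$ is uniformly close to one and that $\|z\|_X\le Cd$. Conversely, if $\|z\|_X$ is small and $\vartheta=\beta(0)$, then $|\zeta(x)-1|\le C(1+|x|^{1/2})\|z\|_X$, and the same identity gives $d\le C\|z\|_X$.

For the last assertion, set $y=n-\nu$, so that $\|y\|_{H^1}\asymp\|\alpha\|_{H^1}$ and $h(n(0))-h(m_1)\asymp y(0)^2$. For $x>0$,
\[
n_x-f(n)=y'+gy,\qquad g=-\int_0^1f'(\nu+sy)\,ds .
\]
Since $f'(1)=-2\kappa$, for small $\|z\|_X$ the function $g$ is uniformly bounded, and $g\ge\kappa$ outside a fixed bounded interval. By variation of constants,
\[
y(0)^2+\|y'+gy\|^2_{L^2(0,\infty)}\asymp\|y\|^2_{H^1(0,\infty)} .
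\]
The half-line $x<0$ is treated in the same way. Finally, $\theta_x-\frac v2(1-\frac1n)=w-\frac{vy}{2n\nu}$, and we conclude by \eqref{squares}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as} i)]
As long as $\|z(t)\|_X$ is small, Lemma \ref{lem:coer} and the conservation of $\K$ give $\|z(t)\|_X\le C\|z(0)\|_X\le Cd$. If $\delta_0$ is small, a continuity argument shows that $u$ never vanishes and that
\begin{equation}\label{lip}
\sup_{t\in\R}\|z(t)\|_X\le Cd .
\end{equation}
We conclude by Lemma \ref{lem:coer}.
\end{proof}

For the instability we combine an invariant region, as in Payne and Sattinger \cite{PS}, with Proposition \ref{prop:key}.

\begin{proof}[Proof of Theorem \ref{thm:inst} i) and ii)]
Suppose by contradiction that $\inf_{t\ge0,\,x\in\R}n>v^2/2$. Then $\K$ is conserved for $t\ge0$. As in \cite[Section 10]{AC}, the inequality
\[
\Bigl|\frac v2(n-1)\theta_x\Bigr|\le\frac v{\sqrt{2n}}\Bigl(\frac n2\theta_x^2+\frac14(n-1)^2\Bigr)
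\]
shows that $E_0(u(t))$ is bounded. Hence $\Lambda(T)\to0$ as $T\to\infty$.

Choose $b\in(|u_0(0)|^2,m_2)$ such that $h(b)>\K(u_0)$. By \eqref{squares}, we have $n(t,0)\ne b$ for all $t\ge0$, and so $n(t,0)<b$ by continuity. On the other hand, $V$ is increasing on $(0,m_*]$ and nonnegative on $[m_*,\infty)$. Therefore $\Delta(b)\le\max(V(b),0)<\gamma^2$, and Proposition \ref{prop:key} gives a contradiction. This proves i).

The data $u_m$ with $v^2/2<m<m_2$ satisfy the assumptions of i), and they converge to $U_2$ as $m\uparrow m_2$. By Lemma \ref{lem:coer}, there exists $\varepsilon>0$ such that $\inf_\vartheta d_A(u,e^{i\vartheta}U_2)<\varepsilon$ implies $|u|^2\ge\frac12(m_2+v^2/2)$ on $\R$. Thus ii) follows from i).
\end{proof}

\section{The linearized problem}
In this section we prove that the linearization at a stationary state has no imaginary eigenvalue, and we turn this fact into an estimate. Throughout this section and the next one, $v<v_{cr}(\gamma)$ and $U\in\{U_1,U_2\}$.

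Dividing by the stationary state, a device going back to \cite{LM}, removes the delta potential. Indeed, let $u$ be a regular solution and $\zeta=u/U$. Since $u$ and $U$ satisfy the same jump condition, we have $\zeta_x\in H^1(\R)$. Using $2\overline UU'=\nu'+iv(\nu-1)$, we obtain
\begin{equation}\label{zeta}
i\nu\zeta_t+(\nu\zeta_x)_x-iv\zeta_x+\nu^2(1-|\zeta|^2)\zeta=0 .
\end{equation}
If $u$ does not vanish, in the coordinates \eqref{coord} this gives
\begin{equation}\label{system}
z_t=\mathcal Lz+\mathcal F(z),\qquad\mathcal Lz=\Bigl(-\frac{J'}\nu,\ Z'\Bigr),
\end{equation}
where
\[
J=\nu w-v\alpha,\qquad Z=\frac{(\nu\alpha')'}\nu+\frac v\nu w-2\nu\alpha,\qquad
\mathcal F(z)=\Bigl(-2\alpha'w,\ \bigl[(\alpha')^2-w^2-\nu(e^{2\alpha}-1-2\alpha)\bigr]'\Bigr).
\]
For $R\ge1$ we introduce the Hilbert spaces $X_R=H^1(-R,R)\times L^2(-R,R)$ and $Y_R=H^{-2}(-R,R)^2$. The operator $\mathcal L$ is bounded from $X_R$ to $Y_R$. Since $L^1(-R,R)\subset H^{-1}(-R,R)$, the map $\mathcal F$ is continuous from $X_R$ to $Y_R$, and
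\begin{equation}\label{quad}
\|\mathcal F(z)\|_{Y_R}\le C_R\|z\|_{X_R}^2\qquad\text{for}\quad\|z\|_{X_R}\le1 .
\end{equation}
By Theorem \ref{thm:AC}, equation \eqref{system} holds in $Y_R$ for every nowhere vanishing solution in $\E$. In the rest of this section, $z$ is complex valued.

\begin{proposition}\label{prop:spec}
If $\omega\in\R$ and $z\in X$ satisfy $\mathcal Lz=i\omega z$ in the sense of distributions, then $z=0$.
\end{proposition}
\begin{proof}
Set $\lambda=i\omega$. We have $J\in L^2$, $Z\in H^{-1}$ and
\begin{equation}\label{ode}
J'=-\lambda\nu\alpha,\qquad Z'=\lambda w,\qquad(\nu\alpha')'=\nu Z-vw+2\nu^2\alpha,\qquad w=\frac{J+v\alpha}\nu .
\end{equation}
Hence $W=(\alpha,\nu\alpha',J,Z)$ belongs to $H^1(\R)$. It solves a linear first order system, whose coefficients are continuous on $\R$ and converge exponentially at infinity. In particular $W\in C^1(\R)$. We assume $z\ne0$, so that $W$ vanishes nowhere.

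We will use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}: an integrable perturbation of a constant system with simple eigenvalues $-s_k$ and eigenvectors $W_k$ has a basis of solutions of the form $e^{-s_kx}(W_k+o(1))$ as $x\to+\infty$.

\emph{Step 1: the case $\omega=0$.} Here $J=Z=0$, and
\[
(\nu\alpha')'=(2\nu^2-v^2/\nu)\alpha .
\]
On each half-line, the square integrable solutions form a space of dimension one. By \eqref{profile}, the function $y=\nu'/\nu$ satisfies $y^2=V(\nu)$, and so $\nu y'=\frac12\nu^2V'(\nu)=\nu^2-1-v^2+v^2/\nu$ for $x\ne0$. Differentiating, we see that $y$ spans this space. By continuity, $\alpha$ is a nonzero multiple of $|y|$ on $\R$. The one-sided derivatives of $|y|$ at the origin are $\pm\frac12\nu(0)V'(\nu(0))$. They differ because $\nu(0)\notin\{m_*,1\}$, and this contradicts $\alpha\in C^1(\R)$.

\emph{Step 2: the decaying solution for $\omega\ne0$.} The limiting system has a solution proportional to $e^{-sx}$ if and only if
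\begin{equation}\label{disp}
s^2+(\mu+v)^2=2,\qquad\mu=\lambda/s .
\end{equation}
With $s=ik$, this reads $(\omega+vk)^2=k^2(k^2+2)$. Since $v<\sqrt2$, the two maps $k\mapsto-vk\pm k\sqrt{k^2+2}$ are diffeomorphisms of $\R$, which agree only at $k=0$. So this quartic has two simple real roots and a pair of non-real conjugate roots. Consequently exactly one root $s$ of \eqref{disp} has positive real part, and the solutions of \eqref{ode} in $L^2(0,\infty)$ form a space of dimension one. From now on $s$ denotes this root.

On $x>0$ the state $U$ is a piece of a gray soliton, whose linear modes are known explicitly (see e.g.\ \cite{CCH}). We check the formula that we need. Let $\tau$ be as in \eqref{tau}, so that $\tau>0$ and $1-\nu=2\tau'=2(\kappa^2-\tau^2)$. In the Cartesian components $p_1,p_2$ of the perturbation, defined by
\[
\nu\alpha=\sqrt2(\tau p_1+cp_2),\qquad\nu\beta=\sqrt2(\tau p_2-cp_1),
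\]
the linearization of \eqref{GP} on $x>0$ reads
\begin{equation}\label{cart}
\begin{split}
\lambda p_2&=p_1''+(6\tau'-4\kappa^2)p_1+2c(p_2'-2\tau p_2),\\
-\lambda p_1&=p_2''+(2\tau'-4c^2)p_2-2c(p_1'+2\tau p_1).
\end{split}
\end{equation}
Every solution of \eqref{cart} gives a solution of \eqref{ode} with $w=\beta'$. Take
\[
p_1=e^{-sx}\bigl(\tau'-s\tau-s^2/2-c\mu\bigr),\qquad p_2=e^{-sx}\mu(\tau+s/2).
\]
Using $\tau''=-2\tau\tau'$ and $\tau'''=(4\kappa^2-6\tau')\tau'$, we compute
\begin{align*}
e^{sx}\bigl(p_1''+(6\tau'-4\kappa^2)p_1\bigr)&=-6c\mu\tau'+(4\kappa^2-s^2)(s\tau+s^2/2+c\mu),\\
e^{sx}(p_2'-2\tau p_2)&=\mu(3\tau'-2\kappa^2-2s\tau-s^2/2),\\
e^{sx}(p_2''+2\tau'p_2)&=s^2\mu(\tau+s/2)-s\mu\tau',\\
e^{sx}(p_1'+2\tau p_1)&=s^3/2-2s\kappa^2+c\mu(s-2\tau).
\end{align*}
Both equations in \eqref{cart} then follow from $s^2+\mu^2+4c\mu=4\kappa^2$, which is \eqref{disp}. Moreover,
\[
2(\tau p_1+cp_2)=(e^{-sx}G)',\qquad G=\tau^2+s\tau+\kappa^2-c\mu .
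\]
Since $J'=-\lambda\nu\alpha$, we conclude that $J$ is a nonzero multiple of $e^{-sx}G$ on $(0,\infty)$.

\emph{Step 3: a sign condition.} Write $s=s_1+is_2$ and $r=\omega/|s|^2$, so that $\mu=r(s_2+is_1)$. The imaginary and real parts of \eqref{disp} give
\[
s_2=-\frac{rv}{1+r^2},\qquad(1-r^2)\Bigl(s_1^2+\frac{v^2}{(1+r^2)^2}\Bigr)=2 .
\]
Thus $rs_2<0$, $|s_2|\le2c|r|$ and $s_1^2\ge2-v^2=4\kappa^2$. It follows that
\[
\Re G=\tau^2+s_1\tau+\kappa^2-crs_2\ge s_1\tau+\kappa^2,\qquad|\Im G|=|s_2\tau-crs_1|\ge\frac{s_1|s_2|}2 .
\]
As $0<\tau'<\kappa^2\le s_1^2/4$, we deduce $\tau'(2\tau+s_1)<s_1\Re G$ and $\tau'|s_2|\le s_1|\Im G|$. Therefore, for all $x\ge0$,
\[
\frac12e^{2s_1x}\bigl(|e^{-sx}G|^2\bigr)'=\tau'(2\tau+s_1)\Re G+\tau's_2\Im G-s_1|G|^2<0 .
\]
Hence $(|J|^2)'(0^+)<0$. The reflected pair $z(-x)$ is an eigenfunction for $-\omega$, with current $J(-x)$, so the same argument gives $(|J|^2)'(0^-)>0$. This contradicts $J\in C^1(\R)$.
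\end{proof}

\begin{lemma}\label{lem:res}
Let $\varepsilon>0$. For all sufficiently large $R$, all $\omega\in\R$ and all $z=(\alpha,w)\in X_R$,
\[
\int_{-R}^Re^{-\kappa|x|}|\alpha|^2dx\le\varepsilon\|z\|_{X_R}^2+R\,\|(\mathcal L-i\omega)z\|_{Y_R}^2 .
\]
\end{lemma}
\begin{proof}
Otherwise there exist $R_k\to\infty$, $\omega_k\in\R$ and $z_k\in X_{R_k}$ such that
\[
\int_{-R_k}^{R_k}e^{-\kappa|x|}|\alpha_k|^2dx=1,\qquad\|z_k\|^2_{X_{R_k}}\le\frac1\varepsilon,\qquad\|(\mathcal L-i\omega_k)z_k\|^2_{Y_{R_k}}\le\frac1{R_k}.
\]
Along a subsequence, $z_k$ converges weakly in every $X_R$ to some $z\in X$. By Rellich's theorem and the decay of the weight, $\int_\R e^{-\kappa|x|}|\alpha|^2=1$. Since $\omega_kz_k$ is bounded in every $Y_R$ and $z\ne0$, the sequence $\omega_k$ is bounded. Any limit point $\omega$ satisfies $\mathcal Lz=i\omega z$, in contradiction with Proposition \ref{prop:spec}.
\end{proof}

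\section{\texorpdfstring{Asymptotic stability of $U_1$}{Asymptotic stability of U1}}
In this section we combine Lemma \ref{lem:res} with a virial estimate, and we complete the proofs of Theorems \ref{thm:as} and \ref{thm:inst}. For a nowhere vanishing solution we keep the notation \eqref{coord}, and we set
\[
\rho=e^\alpha,\qquad a=\rho^2-1,\qquad |z|_1^2=\alpha^2+\alpha_x^2+w^2 .
\]

\begin{lemma}\label{lem:vir}
Let $\phi$ be real and bounded, with $\phi(0)=0$ and $\phi'$ bounded and Lipschitz. Set $\Theta=\phi'+\phi\nu'/\nu$. Then
\begin{equation}\label{virial}
\begin{split}
\frac d{dt}\int_\R\phi\nu aw\,dx=\int_\R\Bigl[&(\phi'\nu-\phi\nu')(w^2+\rho_x^2)+2\phi'\nu aw^2-v\Theta aw+\frac12\phi'\nu^2a^2\\
&+\nu\Theta(1+\rho^{-2})\rho_x^2+\nu\Theta'\frac a\rho\rho_x\Bigr]dx .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The function $\Theta$ is Lipschitz, because $\phi$ vanishes where $\nu'$ jumps. By Theorem \ref{thm:AC}, we may assume that $u$ is regular. From \eqref{zeta} we have, in $L^2(\R)$,
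\[
\nu a_t=-(2\nu\rho^2w-va)_x,\qquad\beta_t=\frac{(\nu\rho_x)_x}{\nu\rho}-w^2+\frac v\nu w-\nu a .
\]
The left-hand side of \eqref{virial} equals $\int\phi\nu a_tw-\int(\phi\nu a)_x\beta_t$. The first integral is
\[
\int_\R\Bigl(\frac\phi{\nu\rho^2}\Bigr)_x(\nu\rho^2w)^2+v\phi a_xw=\int_\R(\phi'\nu\rho^2-\phi\nu'\rho^2-\phi\nu a_x)w^2+v\phi a_xw .
\]
For the second one we use $(\phi\nu a)_x=\nu(\Theta a+\phi a_x)$. The last three terms of $\beta_t$ contribute
\[
\int_\R(\Theta a+\phi a_x)(\nu w^2-vw)+\frac12\phi'\nu^2a^2,
\]
while the first term contributes
\[
-\int_\R\Bigl(\Theta\frac a\rho+2\phi\rho_x\Bigr)(\nu\rho_x)_x=\int_\R\nu\rho_x\Bigl(\Theta\frac a\rho\Bigr)_x+(\phi'\nu-\phi\nu')\rho_x^2 .
\]
Since $(a/\rho)_x=(1+\rho^{-2})\rho_x$, the sum of these expressions is \eqref{virial}.
\end{proof}

For $R\ge4/\kappa$ we set $\varphi_R=R\tanh(x/R)$ and $\sigma_R=\varphi_R'$. Notice that
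\begin{equation}\label{weights}
\sigma_R\ge e^{-\kappa|x|/2}\quad\text{on }\R,\qquad\sigma_R\ge1/3\quad\text{on }[-R,R].
\end{equation}

\begin{lemma}\label{lem:vir2}
There exist $R_0,\delta_1,C_0>0$ with the following property. If $u$ is nowhere vanishing for $t\ge0$ and $d:=\sup_{t\ge0}\|z(t)\|_X\le\delta_1$, then, for all $R\ge R_0$ and $T>0$,
\[
\int_0^T\!\!\int_\R\sigma_R|z|_1^2\,dx\,dt\le C_0\int_0^T\!\!\int_\R e^{-\kappa|x|}\alpha^2\,dx\,dt+C_0Rd^2 .
\]
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:vir} with $\phi=\nu\varphi_R$. The factor $\nu$ gives the right sign to all the terms of highest order, since
\[
\phi'\nu-\phi\nu'=\nu^2\sigma_R,\qquad\Theta=\nu\sigma_R+2\nu'\varphi_R\ge0 .
\]
By \eqref{decay} and $|\varphi_R|\le|x|$, we have, uniformly in $R$,
\[
|\phi'\nu^2-\sigma_R|+|\Theta-\nu\sigma_R|\le Ce^{-\kappa|x|},\qquad|\phi'|\le C\sigma_R,\qquad|\Theta'|\le C\Bigl(\frac{\sigma_R}R+e^{-\kappa|x|}\Bigr).
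\]
Hence the right-hand side of \eqref{virial} is at least
\[
\int_\R\sigma_R\Bigl(\nu^2w^2-v\nu aw+\frac{a^2}2+\nu^2\rho_x^2\Bigr)-C\Bigl(d+\frac1R\Bigr)\int_\R\sigma_R|z|_1^2-C\int_\R e^{-\kappa|x|}|\alpha|\,|z|_1 .
\]
As $v^2<2$, the first integral controls $\int\sigma_R|z|_1^2$. For $d$ small and $R$ large, Young's inequality and \eqref{weights} give the lower bound $c_0\int\sigma_R|z|_1^2-C\int e^{-\kappa|x|}\alpha^2$. We integrate in time and use $|\int\phi\nu aw|\le CRd^2$.
\end{proof}

\begin{proposition}\label{prop:led}
There exist $\delta_2,C>0$ with the following property. If $u$ is nowhere vanishing for $t\ge0$ and $d:=\sup_{t\ge0}\|z(t)\|_X\le\delta_2$, then
\begin{equation}\label{led}
\int_0^\infty\!\!\int_\R e^{-\kappa|x|}|z|_1^2\,dx\,dt\le Cd^2,\qquad\int_0^\infty\|z(t)\|_{X_R}^2\,dt\le CRd^2\quad\forall R\ge1 .
\end{equation}
Moreover, $z(t)\rightharpoonup0$ in $X$ as $t\to+\infty$.
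\end{proposition}
\begin{proof}
Set $\varepsilon=1/(12C_0)$. We fix $R\ge R_0$ so large that Lemma \ref{lem:res} applies and $e^{-\kappa R/2}\le1/(8C_0)$. For $T>2$, let
\[
I_T=\int_0^T\!\!\int_\R\sigma_R|z|_1^2\,dx\,dt<\infty,
\]
and choose $\chi\in C_0^\infty(0,T)$ with $0\le\chi\le1$, $|\chi'|\le2$ and $\chi=1$ on $[1,T-1]$. By \eqref{system},
\[
(\partial_t-\mathcal L)(\chi z)=\chi'z+\chi\mathcal F(z).
\]
We apply Lemma \ref{lem:res} to the Fourier transform in time of $\chi z$, and we integrate in $\omega$. By Plancherel's theorem, \eqref{quad} and \eqref{weights},
\[
\int_0^T\!\!\chi^2\!\int_{-R}^Re^{-\kappa|x|}\alpha^2\le\varepsilon\int_0^T\|z\|^2_{X_R}+R\int_0^T\|\chi'z+\chi\mathcal F(z)\|^2_{Y_R}\le(3\varepsilon+C_Rd^2)I_T+C_Rd^2 .
\]
The times at which $\chi\ne1$ contribute at most $2d^2$ to $\int_0^T\!\int e^{-\kappa|x|}\alpha^2$. By \eqref{weights}, the region $|x|>R$ contributes at most $e^{-\kappa R/2}I_T$. Inserting these bounds in Lemma \ref{lem:vir2}, we obtain
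\[
I_T\le\Bigl(\frac14+\frac18+C_0C_Rd^2\Bigr)I_T+C_R'd^2 .
\]
If $\delta_2$ is small enough, then $I_T\le Cd^2$ uniformly in $T$. This gives the first bound in \eqref{led}. The second one follows by applying Lemma \ref{lem:vir2} again, now with an arbitrary radius larger than $R_0$.

Finally, for each $R\ge1$ the map $t\mapsto z(t)\in Y_R$ is Lipschitz by \eqref{system}, and square integrable by \eqref{led}. So it tends to zero. Since $z(t)$ is bounded in $X$, it converges weakly to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as} ii)--iv)]
By \eqref{lip}, Proposition \ref{prop:led} applies with $U=U_1$ when $\delta_0$ is small. Point ii) follows from \eqref{led}.

The weak convergence of $z(t)$ implies that $\alpha(t,x)$ and $\beta(t,x)-\beta(t,0)=\int_0^xw$ tend to zero locally uniformly in $x$. Since $e^{i\vartheta(t)}=e^{i\beta(t,0)}$, we obtain $e^{-i\vartheta(t)}u(t)\to U_1$ in $L^\infty_{loc}(\R)$. The functions $u_x(t)$ and $|u(t)|^2-\nu$ are bounded in $L^2(\R)$, and iii) follows.

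For iv), let $\phi$ be smooth, with $\phi(0)=0$ and $\phi=1$ for $|x|\ge1$. Using \eqref{profile}, we write
\[
2\mathcal P(u)-2\mathcal P(U_1)=\int_\R(\nu-1)\Bigl(w+\frac v2a\Bigr)dx+\int_\R(1-\phi)\nu aw\,dx+\int_\R\phi\nu aw\,dx .
\]
The first two integrals tend to zero, because $w\rightharpoonup0$ and $a\rightharpoonup0$ in $L^2(\R)$ and $a\to0$ locally uniformly. For this choice of $\phi$, the right-hand side of \eqref{virial} is bounded by $C\int e^{-\kappa|x|}|z|_1^2$, which is integrable in time by \eqref{led}. Hence the third integral has a limit, and this limit is $O(d^2)$ by \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst} iii)]
By Lemma \ref{lem:coer}, Proposition \ref{prop:led} applies with $U=U_2$. We conclude as for point iii) of Theorem \ref{thm:as}.
\end{proof}

\end{document}
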